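\documentclass[final,1p,times,authoryear]{elsarticle}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Card}{Card}
\DeclareMathOperator{\trdeg}{tr.deg}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Gtr}{G\text{-}\trdeg}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\HH}{\mathbb{H}}

\begin{document}

\begin{frontmatter}

\title{The dimension theorem and Jacobi's bound for systems of difference
equations. The case of several translations}
\author{Claude}
\date{Autonomous unpublished manuscript}

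\begin{abstract}
We use valuations compatible with several commuting translations to prove
that every solution of $m$ algebraic partial difference equations in $n$
unknowns that lies in an algebraically closed difference field of
characteristic zero belongs to a component of difference dimension at least
$n-m$. For components of dimension $n-m$ we obtain an upper bound for the
whole dimension polynomial. As a consequence, Jacobi's bound, proved by
Hrushovski for one translation, holds for any number of translations and
every zero-dimensional component whose generic zero lies in such a field.
No regularity of the system is assumed. Examples show that both results
fail without the condition on the field.
\end{abstract}

\end{frontmatter}

\section{Introduction}

The dimension polynomial of a system of difference equations counts the
values of a generic solution that can be prescribed freely on a large piece
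of the lattice. If there are $d$ translations, its coefficient $a_d$, the
difference dimension, is the number of arbitrary functions of $d$ variables
in the solution. When $a_d=0$, the next coefficient $a_{d-1}$ is the number
of arbitrary functions of $d-1$ variables; for $d=1$ it is the order. These
polynomials were introduced in \citep{Le78}, and their theory is presented
in \citep{Le08}. The paper \citep{Le19}, which is our starting point,
extends them to non-reflexive difference-differential ideals with one
translation and interprets them as the strength of a system in the sense of
Einstein.

To use this interpretation one has to know what the equations themselves say
about the polynomial. There are two classical predictions. The first is that
every component of a system of $m$ equations in $n$ unknowns satisfies
$a_d\geq n-m$. The second, Jacobi's bound, is that if $m=n$ and $a_d=0$,
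then
\begin{equation}\label{jac}
a_{d-1}\leq J=\max_{\pi\in S_n}\sum_{i=1}^{n}e_{i\pi(i)},
\end{equation}
where $e_{ij}$ is the order of the $i$th equation in the $j$th unknown
($-\infty$ if the unknown is absent). For the history of their differential
versions we refer to \citep{Ko68}, \citep{Co83}, \citep{Ol21} and
\citep{Li26}.

For one translation, Jacobi's bound was studied by \citet{La72} for first
order systems and proved in general by \citet{Hr04}; see also \citep{Wa16}
for quasi-regular systems. Hrushovski replaces the translation by a high
power of the Frobenius map and applies algebraic geometry. For two
translations, \citet{Be71} showed that a difference field need not have an
algebraically closed difference overfield. He also showed that, when it has
one, a \emph{single} irreducible equation in $n$ unknowns has a solution
with $n-1$ parameters. We know of no earlier proof of either prediction for
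general nonlinear systems with $d\geq2$. The Frobenius method is not
available even over $\mathbb{C}(z_1,z_2)$ with the shifts
$\sigma_iz_j=z_j+\delta_{ij}$. Indeed, if these relations held for two
Frobenius powers in characteristic $p$, the group $(\mathbb{Z}/p)^2$ would
act faithfully on a finite field.

In this paper we settle both questions for every $d$, in characteristic
zero. Call a solution \emph{geometric} if it lies in an algebraically closed
difference field; for $d=1$ every solution is geometric. Our main result
(Theorem~\ref{main}) states that every geometric solution lies on a
component of dimension at least $n-m$. It also states that, when there is no
component of larger dimension through the solution, the number of free
values on any finite set of nodes is at most the number of unknown values
minus the number of equations. Jacobi's bound follows
(Corollary~\ref{jacobi}). We characterize the difference fields over which
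an underdetermined system cannot have the origin as its only solution
(Corollary~\ref{iff}). We also show that both predictions are false for
non-geometric solutions, even for equations with constant coefficients
(Example~\ref{ex}).

The proof rests on a maximum principle for valuations. In Section~3 we
approximate solutions by Hahn series whose exponents involve few
translations. In Section~4 we use these series to deform a valuation while
keeping it compatible with all the translations. For $d=1$, valuations of
the kind we use were introduced in \citep{Hr04} and studied in \citep{Az10}
and \citep{DH22}. Our Lemmas~\ref{hensel}, \ref{lift} and \ref{cut} extend
results of these works, and the embedding argument follows the pattern of
\citep{Ka42} and \citep{MR93}. The passage from the dimension theorem to
Jacobi's bound through auxiliary equations $A_i=c_iz$ appears, for
differential equations, in \citep{Li26}, where the dimension statement is a
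hypothesis. We claim no new statement for $d=1$, although our proof in that
case does not use the Frobenius map.

\section{Preliminaries}

All fields, including residue fields, have characteristic zero. We use
\citep{Le08} for difference algebra and \citep{EP05} for valuations.

\begin{center}
DIFFERENCE FIELDS AND DIMENSION POLYNOMIALS
\end{center}

A \emph{difference field} is a field $K$ with commuting endomorphisms
$\sigma_1,\dots,\sigma_d$. Let $T$ be the semigroup of power products
$\tau=\sigma_1^{l_1}\cdots\sigma_d^{l_d}$ with $l_i\in\mathbb{N}$, and put
$\ord\tau=\sum l_i$. The ring $K\{y_1,\dots,y_n\}$ is the polynomial ring
in the \emph{terms} $\tau y_j$. A \emph{component} of a system
$A_1=\dots=A_m=0$ is a minimal element of the set of reflexive prime
difference ideals containing the $A_i$. A solution $\eta$, taken in a
difference overfield of $K$, \emph{lies on} a component $P$ if $P$ vanishes
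at $\eta$. Every solution lies on some component.

For every $n$-tuple $\eta$ there is a polynomial
$\phi_\eta(t)=\sum_{i=0}^{d}a_i(\eta)\binom{t+i}{i}$ such that
\[
\phi_\eta(r)=\trdeg_KK(\tau\eta_j\mid\ord\tau\leq r,\ 1\leq j\leq n)
\]
for large $r$, and $a_d(\eta)$ is the difference transcendence degree of
$\eta$ over $K$ \citep[Sect.~4.2]{Le08}. The dimension polynomial and the
\emph{dimension} of a component are $\phi_\eta$ and $a_d(\eta)$ for its
generic zero $\eta$. If a solution $\xi$ lies on $P$, then
$a_d(\xi)\leq\dim P$.

\begin{definition}
A solution is called {\em geometric} if its coordinates lie in an
algebraically closed difference overfield of $K$.
\end{definition}

Let $G$ be the free abelian group on $\sigma_1,\dots,\sigma_d$. A
\emph{$G$-field} is a field with an action of $G$. We call it \emph{closed}
if it is algebraically closed. The inversive closure of an algebraically
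closed difference field is a closed $G$-field. Over a $G$-field $L$, a
\emph{$G$-polynomial} in $Y$ is a polynomial in the variables $gY$
($g\in G$), and $L\langle a\rangle$ is the $G$-field generated by $a$. The
elements that are $G$-algebraic over $L$ form a $G$-field, and
$G$-transcendence degree is additive in towers. If $P$ is a nonzero
$G$-polynomial of least total degree vanishing at $a$, then its partial
derivative in each variable that occurs in it is nonzero at $a$. For
$\nu=\sum\nu_gg\in\mathbb{Z}[G]$ we write $a^\nu=\prod g(a)^{\nu_g}$.

The skew group ring $L[G]$ and the ring $\mathbb{Z}[G]$ are Noetherian
domains. A module over either of them is \emph{uniquely divisible} if every
nonzero element of the ring acts bijectively. Such a module is a vector
space over the skew field of fractions, and so it is injective.

Fix an injective homomorphism $\lambda:G\to(\mathbb{R},+)$, and call
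$\lambda(g)$ the \emph{level} of $g$. A subset of $G$ is \emph{thin} if,
for every real $a$, it has only finitely many elements of level at least
$a$. Finite unions and finite products of thin sets are thin, and so is a
monoid generated by finitely many elements of negative level. Every nonzero
$\Lambda\in L[G]$ can be written as
\begin{equation}\label{geom}
\Lambda=c\,g\,(1-N),
\end{equation}
where $c\in L^\times$, $g\in G$, and $N$ involves only elements of negative
level. Let $\cQ$ be the fraction field of $\mathbb{Q}[G]$. By (\ref{geom})
and the geometric series, each $p\in\cQ$ has an expansion $\sum p_gg$ with
rational coefficients and thin support. We order $\cQ$ by the sign of the
coefficient of highest level.

\begin{center}
VALUED $G$-FIELDS
\end{center}

\begin{definition}
A {\em valued $G$-field} is a $G$-field $L$ with a valuation $v$ whose ring
is $G$-stable and which satisfies $v(ga)>jv(a)$ whenever $0<v(a)<\infty$,
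$\lambda(g)>0$ and $j\in\mathbb{N}$.
\end{definition}

We write $\cO$, $\fm$ and $\Gamma$ for the valuation ring, its maximal
ideal and the value group. The group $\Gamma$ is a torsion-free
$\mathbb{Z}[G]$-module, and it embeds in the ordered $\cQ$-vector space
$\cQ\Gamma=\cQ\otimes\Gamma$. We call $L$ \emph{$G$-archimedean} if
$\Gamma\neq0$ and $G\gamma$ is cofinal in $\Gamma$ for every $\gamma>0$.
The completion of a closed $G$-archimedean field is again such a field.

A tuple of nonzero elements is \emph{Gaussian} over a $G$-subfield $L_1$
if the value of every $G$-polynomial over $L_1$ at this tuple is the
minimum of the values of its terms. Elements with $\cQ$-independent values
are Gaussian over every trivially valued $G$-subfield. We shall use two
elementary facts.

\begin{itemize}
\item[(V)] If $a\neq0$ is $G$-algebraic over $L_1$, then
$v(a)\in\cQ\,v(L_1^\times)$. Indeed, two terms of an equation for $a$ have
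the same value.

\item[(H)] If a valued field has an algebraically closed residue field and
a divisible value group, its henselization is algebraically closed. Hence a
valued embedding of it in a henselian field extends uniquely to its valued
algebraic closure. By uniqueness, $G$-actions and $G$-embeddings extend as
well.
\end{itemize}

\begin{lemma}\label{gauss}
Let $L$ be a closed valued $G$-field, $\Gamma^*$ an ordered $\cQ$-vector
space containing $\Gamma$, and $\gamma\in\Gamma^*$. Then $L$ has a closed
valued $G$-field extension, with values in $\Gamma^*$, which contains an
element $z$ of value $\gamma$ that is Gaussian over $L$.
\end{lemma}

\begin{proof}
On the group algebra $L[z^p\mid p\in\mathbb{Q}[G]]$ put $g(z^p)=z^{gp}$.
Give $\sum c_pz^p$ the value $\min_p(v(c_p)+p\gamma,\,p)$ in the
lexicographic product $\Gamma^*\times\cQ$. The fraction field has the same
residue field as $L$ and a divisible value group. Apply (H), and then keep
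only the first coordinate of the valuation.
\end{proof}

In particular, one can adjoin $G$-algebraically independent elements to a
closed $G$-field and remain in a closed $G$-field.

\begin{lemma}\label{hensel}
Let $L$ be closed, complete and $G$-archimedean. Let $P$ be a
$G$-polynomial over $\cO$ involving only variables $gY$ with
$\lambda(g)\geq0$. Suppose that $a\in\cO$, $P(a)\in\fm$ and
$(\partial P/\partial Y)(a)\notin\fm$. Then $P$ has a unique root in
$a+\fm$.
\end{lemma}

\begin{proof}
For $b\in a+\fm$ substitute $gb$ for $gY$ for all $g\neq1$. The resulting
polynomial in $Y$ has a unique root $\Phi(b)$ in $a+\fm$. Choose $h\in G$
of positive level, at most the level of every $g\neq1$ occurring in $P$.
Then $v(\Phi(b)-\Phi(b'))\geq h\,v(b-b')$. Since $(h^j\gamma)_j$ is cofinal
for $\gamma>0$, the map $\Phi$ has a unique fixed point.
\end{proof}

\begin{lemma}\label{lift}
Let $L$ be closed, complete and $G$-archimedean, and let $k$ be a maximal
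trivially valued $G$-subfield of $L$.

{\em (i)} The field $k$ maps onto the residue field and contains all
elements of $L$ that are $G$-algebraic over it.

{\em (ii)} The $k[G]$-module $\fm$ is injective.

{\em (iii)} Every $G$-stable subgroup $\fM_0$ of $L^\times$ that meets
$1+\fm$ trivially is contained in a $G$-stable subgroup $\fM$ with
$L^\times=\fM\times(1+\fm)$.
\end{lemma}

\begin{proof}
The second assertion of (i) follows from (V) and maximality. Maximality
also shows that every residue is $G$-algebraic over $k$, since a lift of a
$G$-transcendental residue could be adjoined to $k$. Take an equation of
least degree for the residue, translate it so that its lowest variable is
$Y$, and apply Lemma~\ref{hensel}. The root so obtained lies in $k$.

Next apply Lemma~\ref{hensel}, after a translation, to the equations
$\Lambda Y=b$ with $0\neq\Lambda\in k[G]$, $b\in\fm$, and
$Y^{\nu_+}=bY^{\nu_-}$ with $b\in1+\fm$. Here $\nu_+$ and $\nu_-$ are the
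positive and negative parts of a nonzero $\nu\in\mathbb{Z}[G]$. We find
that $\fm$ and $1+\fm$ are uniquely divisible over $k[G]$ and
$\mathbb{Z}[G]$, respectively. This proves (ii). For (iii), extend the
projection $\fM_0\times(1+\fm)\to1+\fm$ to a $\mathbb{Z}[G]$-linear map on
$L^\times$ and take its kernel.
\end{proof}

\section{Approximation by Hahn series. Thin supports}

In this section $L$ is a closed, complete, $G$-archimedean field whose
value group $\Gamma$ is a finite-dimensional $\cQ$-vector space. We fix $k$
and $\fM\supseteq k^\times$ as in Lemma~\ref{lift}. Since $k^\times$ is
divisible, there is a group homomorphism $\gamma\mapsto\mu_\gamma\in\fM$
with $v(\mu_\gamma)=\gamma$. Then $g(\mu_\gamma)\in k^\times\mu_{g\gamma}$.

There is a $G$-field $k'\supseteq k$ that is injective as a $k[G]$-module.
Indeed, embed a $G$-field $k_j\supseteq k$ in an injective
$k_j[G]$-module $M$. This module is also injective over $k[G]$, because
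$k_j[G]$ is a free right $k[G]$-module. The quotient of the symmetric
algebra of $M$ over $k_j$ that identifies $1\in M$ with the unit is a
polynomial ring, and its fraction field $k_{j+1}$ is a $G$-field containing
$M$. Start with $k_0=k$ and put $k'=\bigcup k_j$. This is a direct limit of
injective modules over a Noetherian ring, so it is injective. The field
$k'$ is only auxiliary, and we do not assume that it lies in a closed
$G$-field.

Call a subset of $\Gamma$ \emph{thin} if the coordinates of all its
elements in some $\cQ$-basis have supports in one thin subset of $G$. This
does not depend on the basis. Let $\HH$ be the set of Hahn series
$\sum c_\gamma\mu_\gamma$, $c_\gamma\in k'$, whose support is well-ordered
and thin. It is a directed union of Hahn fields, hence a henselian field.
With the termwise action it is a valued $G$-field containing $k(\fM)$. We
write $\HH_{<0}$ and $\HH_{\leq0}$ for the sets of series with only
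negative and only nonpositive exponents.

\begin{lemma}\label{inj}
The $k[G]$-module $\HH_{\leq0}$ is injective.
\end{lemma}

\begin{proof}
Since $\HH_{\leq0}=\HH_{<0}\oplus k'$, it suffices to show that $1-N$ is
bijective on $\HH_{<0}$ for $N$ as in (\ref{geom}). It is injective because
$v(Nf)>v(f)$ for $0\neq f\in\HH_{<0}$. For each $\varepsilon>0$ in
$\Gamma$, the support of $N^jf$ lies in $(-\varepsilon,0)$ for all large
$j$. Hence $\sum_jN^jf$ is a Hahn series. Its support is thin because the
elements occurring in $N$ generate a thin monoid.
\end{proof}

An \emph{expansion} is a closed $G$-field $E$ with
$k(\fM)\subseteq E\subseteq L$, which is $G$-algebraic over $k(\fM)$,
together with an embedding of valued $G$-fields $E\to\HH$ over $k(\fM)$. We
identify $E$ with its image. Note that $L/E$ is immediate, that is, the two
fields have the same value group and residue field.

We need the following known fact \citep{Fo06,vdD14}. If $\kappa$ is
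algebraically closed and $\Gamma'$ is divisible, then the algebraic closure
of $\kappa(\mu_\gamma\mid\gamma\in\Gamma')$ in the Hahn field
$\kappa((\Gamma'))$ contains all truncations of its elements.

\begin{lemma}\label{trunc}
If $E$ is an expansion, then $E=(E\cap\HH_{\leq0})\oplus(E\cap\fm)$.
\end{lemma}

\begin{proof}
Let $f\in E$, and let $f_+$ be the sum of its terms with positive
exponents. We must show that $f_+\in E$. Choose a nonzero convex subgroup
$\Delta$ of $\Gamma$ lying below $\supp f_+$, and a complement $\Gamma'$ of
$\Delta$. The field $\kappa=E\cap k'((\Delta))$ is algebraically closed. A
thin subset of $\Gamma$ is bounded, so $gf\in\kappa$ when $\lambda(g)$ is
sufficiently negative.

An equation of least degree shows that $f$ is algebraic over the field
generated by $k(\fM)$ and finitely many $gf$ with $\lambda(g)<0$. Iterating
this, we see that $f$ is algebraic over
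$\kappa(\mu_\gamma\mid\gamma\in\Gamma')$. Thus $f\in\kappa((\Gamma'))$, and
$f_+$ is the part of $f$ with positive exponents in $\Gamma'$. By the fact
just quoted, $f_+$ is algebraic over $E$, so it lies in $E$.
\end{proof}

For a polynomial $Q$ we denote its Taylor coefficients by $Q_\nu$, so that
$Q(y+\delta)=\sum_\nu Q_\nu(y)\delta^\nu$. We write $|\nu|$ for the total
degree of $\delta^\nu$.

\begin{lemma}\label{cut}
Let $E$ be an expansion, and let $y\in L$ be $G$-algebraic over $E$ but not
in the topological closure of $E$. After $y$ is multiplied by a suitable
$\mu_\gamma$, we have
\[
\{v(y-e)\mid e\in E\}=\{\gamma\in\Gamma\mid\gamma<0\},
\]
and $\Lambda_0y\in E+\cO$ for some nonzero $\Lambda_0\in k[G]$.
\end{lemma}

\begin{proof}
The set $U=\{v(y-e)\mid e\in E\}$ is a proper initial segment of $\Gamma$.
It has no largest element, since $L/E$ is immediate. Call a nonzero
$G$-polynomial $Q$ over $E$ \emph{stable} if for all large $\gamma\in U$
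\[
v(Q_\nu(y))+\nu\gamma>v(Q(y))\qquad(\nu\neq0).
\]
Nonzero constants are stable, and polynomials vanishing at $y$ are not.
Choose an unstable $Q$ of least total degree. For each variable $gY$
occurring in $Q$ put $p_g=(\partial Q/\partial(gY))(y)$ and
$\varphi_g(\gamma)=v(p_g)+g\gamma$. These partial derivatives are stable.
Hence $p_g\neq0$, and for large $\gamma\in U$
\begin{equation}\label{nonlin}
v(Q_\nu(y))+\nu\gamma>\varphi_g(\gamma)\qquad(|\nu|\geq2,\ \nu_g>0).
\end{equation}
The difference of two of the functions $\varphi_g$ is strictly monotone, so
one of them is strictly smallest for all large $\gamma\in U$. Translating
$Q$ and multiplying it by a constant, we may assume that this is
$\varphi_1(\gamma)=\gamma$. Instability then means that $v(Q(y))$ exceeds
all elements of $U$.

Let $\gamma=v(y-e)$ be large in $U$, and put
$\varphi(\gamma)=\min_{g\neq1}\varphi_g(\gamma)$. Let $q\in E[Y]$ be
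obtained from $Q$ by substituting $ge$ for $gY$ for all $g\neq1$. Taylor's
formula and the stability of $\partial Q/\partial Y$ give
\[
v(q(y))\geq\min\{v(Q(y)),\varphi(\gamma)\},\qquad v(q'(y))=0 .
\]
We have $q'(y)/q(y)=\sum1/(y-e')$, the sum being over the roots $e'\in E$
of $q$. So some root satisfies $v(y-e')\geq v(q(y))$. It follows that
$\varphi(\gamma)\in U$. In particular, some $g\neq1$ occurs in $Q$.

For large $\gamma\in U$ we have $\varphi=\varphi_h$ with a fixed $h\neq1$.
Let $\gamma^*\in\Gamma$ be the fixed point of $\varphi_h$. For such
$\gamma$ we have $(h-1)(\gamma-\gamma^*)=\varphi(\gamma)-\gamma>0$, and all
the iterates $\gamma^*+h^j(\gamma-\gamma^*)$ lie in $U$. If $\lambda(h)>0$,
they are cofinal in $\Gamma$, which is impossible. Hence $\lambda(h)<0$ and
$U=\{\gamma\mid\gamma<\gamma^*\}$.

Replace $y$ by $y/\mu_{\gamma^*}$ and choose $Q$ again as above. Letting
$\gamma$ tend to $0$, we obtain $v(Q(y))\geq0$, $v(p_g)\geq0$ and
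$v(p_1)=0$. By (\ref{nonlin}), $v(Q_\nu(y))>0$ for $|\nu|\geq2$. Let
$c_g\in k$ be the residue of $p_g$. If $v(y-e)$ is close enough to $0$,
then $Q(e)\equiv\sum c_g\,g(e-y)\pmod{\cO}$. Thus we can take
$\Lambda_0=\sum c_gg$.
\end{proof}

\begin{lemma}\label{indep}
Let $E$ be an expansion and let $a=(a_1,\dots,a_r)$ be a tuple in $L$ or in
$\HH$. Suppose that no nontrivial $k$-linear combination of the $a_i$ lies
in $E+\cO$. Let $e^{(j)}\in E^r$ be such that, for every $\varepsilon>0$,
$v(a_i-e_i^{(j)})>-\varepsilon$ for all $i$ and all large $j$. Then every
nonzero $Q\in E[X_1,\dots,X_r]$ satisfies $Q(a)\neq0$ and
$Q(e^{(j)})/Q(a)\in1+\fm$ for large $j$.
\end{lemma}

\begin{proof}
By Taylor's formula it suffices to prove that $Q(a)\neq0$ and
$v(Q_\nu(a))>v(Q(a))$ for $\nu\neq0$. We use induction on the degree, the
constant case being clear. Scale $Q$ so that
$\min_iv((\partial Q/\partial X_i)(a))=0$. By induction, $v(Q_\nu(a))>0$
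for $|\nu|\geq2$, and the residues $c_i$ of the first derivatives at $a$
lie in $k$. If $v(Q(a))\geq0$, then
$Q(e^{(j)})\equiv\sum c_i(e^{(j)}_i-a_i)\pmod{\cO}$ for large $j$, contrary
to the hypothesis. Hence $v(Q(a))<0$, as required.
\end{proof}

\begin{theorem}\label{dense}
There is an expansion $E$ whose topological closure contains every element
of $L$ that is $G$-algebraic over $k(\fM)$.
\end{theorem}

\begin{proof}
By (H), the algebraic closure of $k(\fM)$ is an expansion. By Zorn's lemma
there is a maximal expansion $E$. Suppose that it does not have the
required property, and take $y$ as in Lemma~\ref{cut}. Then
\[
I=\{\Lambda\in k[G]\mid\Lambda y\in E+\cO\}
\]
is a nonzero left ideal. By Lemma~\ref{trunc}, we have a decomposition of
$k[G]$-modules $E+\cO=(E\cap\HH_{\leq0})\oplus\fm$. For $\Lambda\in I$
write accordingly $\Lambda y=f_\Lambda+\delta_\Lambda$. Both summands are
$k[G]$-linear in $\Lambda$. By Lemma~\ref{lift}(ii) there is
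$\delta\in\fm$ with $\delta_\Lambda=\Lambda\delta$ for all $\Lambda\in I$.
Replace $y$ by $y-\delta$; this changes neither $I$ nor the values
$v(y-e)$. By Lemma~\ref{inj} there is now $s\in\HH$ such that
\begin{equation}\label{exact}
\Lambda y=f_\Lambda=\Lambda s\qquad(\Lambda\in I).
\end{equation}

Choose $e_j\in E$ such that $v(y-e_j)$ tends to $0$ from below. If $g$ is
the highest element occurring in $\Lambda_0$ and $v(b)<0$, then
$v(\Lambda_0b)=g\,v(b)$. Since $\Lambda_0(s-e_j)=\Lambda_0(y-e_j)$, it
follows that $v(s-e_j)=v(y-e_j)$. Consequently, if $\Lambda s-e\in\cO$ with
$\Lambda\in k[G]$ and $e\in E$, comparison with $\Lambda e_j$ shows that
$v(\Lambda y-e)>-\varepsilon$ for every $\varepsilon>0$. So $\Lambda\in I$.

Let $(\Lambda_i)$ represent a $k$-basis of $k[G]/I$. Lemma~\ref{indep}
applies to all finite subfamilies of $(\Lambda_iy)$ and of $(\Lambda_is)$,
with the same approximations $\Lambda_ie_j$. Hence
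$\Lambda_iy\mapsto\Lambda_is$ defines an isomorphism of valued fields
$E\langle y\rangle\to E\langle s\rangle$ over $E$. By (\ref{exact}) it
sends $gy$ to $gs$ for all $g$, so it commutes with $G$. By (H) it extends
to the algebraic closure of $E\langle y\rangle$ in $L$. This contradicts
the maximality of $E$.
\end{proof}

\section{Deformation of valuations}

In this section $d\geq2$, so that $\lambda(G)$ is dense in $\mathbb{R}$. We
first describe a way of constructing valuations on a closed $G$-field.

Let $E$ be a closed $G$-field that is $G$-algebraic over
$K_2\langle t,z\rangle$, where $t$ and $z$ are $G$-algebraically
independent over a $G$-subfield $K_2$. The elements $gt$ and $gz$ will be
called \emph{sites}. A set of sites is \emph{thin} if the corresponding
elements $g$ form a thin set.

\begin{lemma}\label{der}
There is a unique family of $K_2$-derivations $\partial_X$ of $E$, indexed
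by the sites, with the following properties: $\partial_XX=1$,
$\partial_XX'=0$ for sites $X'\neq X$, $g\,\partial_X=\partial_{gX}\,g$,
and $\{X\mid\partial_Xf\neq0\}$ is thin for each $f\in E$. The family
remains unique if its values are allowed to lie in a $G$-overfield of $E$.
\end{lemma}

\begin{proof}
By (\ref{geom}), the formal sums $\sum a_X\,dX$ with thin support and with
coefficients in a given $G$-overfield of $E$ form a uniquely divisible
$E[G]$-module $\mathcal{D}$. The required families correspond to
$E[G]$-linear maps $\Omega_{E/K_2}\to\mathcal{D}$ that preserve $dt$ and
$dz$. These two differentials generate a free submodule of
$\Omega_{E/K_2}$. The quotient is a torsion module, as one sees by
differentiating equations of least degree. So exactly one such map exists.
\end{proof}

Fix a real number $c$. Give $gt$ the level $\lambda(g)$, and give $gz$ the
level $\lambda(g)+c$. Let $E_{<b}$ (respectively, $E_{\leq b}$) be the
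common kernel of the $\partial_X$ with $X$ of level at least $b$
(respectively, greater than $b$). These are algebraically closed subfields,
and $gE_{<b}=E_{<b+\lambda(g)}$. Each element of $E$ lies in some $E_{<b}$.
The derivations show that the sites of level greater than $b$ are
algebraically independent over $E_{\leq b}$.

For a thin set $S$ of sites, let $E^S$ be the field of elements that are
algebraic over $E_{<a}(S)$ for every real $a$. The derivations $\partial_X$
with $X\notin S$ vanish on $E^S$.

\begin{lemma}\label{supp}
Every $f\in E$ lies in $E^S$ for some thin set $S$, which can be chosen
independently of $c$. If $f\in E^S\cap E_{\leq b}$ and $a\leq b$, then $f$
is algebraic over the field generated by $E_{<a}$ and the sites of $S$ of
level at most $b$. In particular, $E_{\leq b}$ is algebraic over the field
generated by $E_{<b}$ and the sites of level $b$.
\end{lemma}

\begin{proof}
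An equation of least degree shows that $f$ is algebraic over
$K_2(S_0,Hf)$, where $S_0$ is a finite set of sites and $H\subset G$ is a
finite set of elements of negative level. Let $S$ be the set of translates
of $S_0$ by the monoid generated by $H$. Then $f$ is algebraic over
$K_2(S,H^jf)$ for every $j\geq1$, and $H^jf\subset E_{<a}$ for large $j$.
The second assertion follows from the algebraic independence of the higher
sites over $E_{\leq b}$.
\end{proof}

A \emph{system of places} is a family of places
$\pi_b:E_{\leq b}\to E_{<b}\cup\{\infty\}$, $b\in\mathbb{R}$, such that
$\pi_b$ is the identity on $E_{<b}$, $g\pi_b=\pi_{b+\lambda(g)}g$, and the
sites of level $b$ have positive and $\mathbb{Q}$-independent values for
the valuation of $\pi_b$. By Lemma~\ref{supp}, any valuation of
$E_{\leq b}$ that is trivial on $E_{<b}$ and has the last property has
residue field $E_{<b}$. Since $G$ acts freely on the levels, \emph{one may
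choose such a valuation arbitrarily at one level in each orbit}, and then
translate it to obtain a system of places.

Lemma~\ref{supp} also shows that $\pi_b$ maps $E^S\cap E_{\leq b}$ into
$E^S\cup\{\infty\}$. Indeed, if $f$ is algebraic over the field generated
by a subfield $\kappa\subseteq E_{<b}$ and the sites of level $b$, then its
residue is algebraic over $\kappa$. For $f\in E^S$ and $a\in\mathbb{R}$,
let $f^{[a]}$ be the result of applying to $f$, in decreasing order, the
places $\pi_b$ for the finitely many levels $b\geq a$ of the sites in $S$.
The result does not change if $S$ is enlarged. Hence $f\mapsto f^{[a]}$ is
a place $E\to E_{<a}\cup\{\infty\}$.

\begin{lemma}\label{compose}
A system of places defines a valuation $v'$, trivial on $K_2$, which makes
$E$ a valued $G$-field and for which $v'(f)>0$ if and only if $f^{[a]}=0$
for some $a$. The values of the sites are positive and
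$\mathbb{Q}$-independent, and a site of higher level has greater value.
\end{lemma}

\begin{proof}
The rings of the places $f\mapsto f^{[a]}$ form a chain that is permuted by
$G$. Their intersection is a $G$-stable valuation ring with the stated
maximal ideal. Suppose that $f\neq0$ and $v'(f)>0$. There is a level $b$
such that $f^{[b]}=0$, while $f^{[a]}\neq0,\infty$ for $a>b$. If
$\lambda(g)>0$, then $(gf/f^j)^{[b+\lambda(g)]}=0$, so $v'(gf)>jv'(f)$. In
the same way, the value of a site exceeds all multiples of the values of
the sites of lower level. The values of the sites of one level are
independent by assumption.
\end{proof}

The next proposition says that the ratio of the values of a Gaussian pair
can always be decreased without losing finitely many given inequalities.

\begin{proposition}\label{deform}
Let $(L,v)$ be a closed $G$-archimedean field and $K_1$ a trivially valued
$G$-subfield. Let $(t,u)$ be Gaussian over $K_1$ with $v(t)>0$, and assume
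that $L$ is $G$-algebraic over $K_1\langle t,u\rangle$. Let $x\in L^n$, and
let $R_1,\dots,R_l$ be quotients of $G$-polynomials over
$K_1\langle t,u\rangle$ that are defined at $x$ and satisfy $v(R_i(x))>0$.
Then there are a closed valued $G$-field $(E,v')$ containing the $G$-field
$K_1\langle t,u\rangle$, a tuple $x'\in E^n$ and an element $\rho\in\cQ$
such that

{\em (i)} $v'$ is trivial on $K_1$, $v'(t)>0$, and $v'(t)$, $v'(u)$ are
$\cQ$-independent;

{\em (ii)} the $R_i$ are defined at $x'$, and $v'(R_i(x'))>0$;

{\em (iii)} $\rho\,v(t)<v(u)$ and $v'(u)<\rho\,v'(t)$.
\end{proposition}

\begin{proof}
Put $\alpha=v(t)$ and $\beta=v(u)$. We say that we are in the
\emph{rational case} if $\beta\in\cQ\alpha$, and in the \emph{irrational
case} otherwise.

\medskip

\emph{Step 1. Passing to Hahn series.} By (V), Lemma~\ref{gauss} and
completion, we can replace $L$ by a closed complete extension with value
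group $\Gamma=\cQ\alpha+\cQ\beta$. In the rational case write
$q\beta=p\alpha$ with $p,q\in\mathbb{Z}[G]$ and $q>0$, and put
$z=t^pu^{-q}$. The Gaussian property shows that $z$ is $G$-transcendental
over $K_1$ and that $K_1\langle z\rangle$ is trivially valued.

Choose $k$ as in Lemma~\ref{lift} containing $K_1$, and also $z$ in the
rational case. Every monomial $t^au^b$ ($a,b\in\mathbb{Z}[G]$) of value $0$
lies in $k$. In the irrational case it equals $1$, and in the rational case
its $q$th power is $z^{-b}$. By Lemma~\ref{lift}(iii) we can therefore
choose $\fM$ containing $k^\times$, $t$ and $u$.

Let $E$ be given by Theorem~\ref{dense}. Choose $x'\in E^n$ so close to $x$
that the $R_i$ are defined at $x'$ and $v(R_i(x'))>0$. Let $W$ consist of
$t$ and the nonzero $R_i(x')$, and let $\Sigma$ be the union of their
supports. Thus $\Sigma$ is a thin well-ordered set of positive elements. We
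shall construct $v'$ on $E$ so that it is positive on $W$.

For $\gamma\in\Gamma$ put
$\|\gamma\|=\sup\{\lambda(g)\mid g\alpha\leq|\gamma|\}$. This is a real
number if $\gamma\neq0$. It is monotone in $|\gamma|$ and satisfies
$\|\gamma+\gamma'\|\leq\max\{\|\gamma\|,\|\gamma'\|\}$. Multiplication by a
nonzero element of $\cQ$ adds the highest level of its expansion. Put
$b_0=\|\min\Sigma\|$.

\medskip

\emph{Step 2. A criterion for positivity on $W$.} In the irrational case
we shall choose $r\in\mathbb{Q}[G]$ and put $\zeta=|\beta-r\alpha|$,
$z=\mu_\zeta$ and $K_2=k$. In the rational case, extend $\{z\}$ to a
$G$-transcendence basis of $k$ over $K_1$, and let $K_2$ be generated over
$K_1$ by the other elements of the basis. In both cases $t$ and $z$ are
$G$-algebraically independent over $K_2$, and $E$ is $G$-algebraic over
$K_2\langle t,z\rangle$. Fix a real number $c$, with $c\notin\lambda(G)$ in
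the rational case.

Call a site $X$ \emph{visible} if $v(X)>0$. All sites are visible, except
the $gz$ in the rational case. Expanding the coordinates of
$\gamma\in\Gamma$ in the basis $(\alpha,\zeta)$, or $(\alpha)$, we obtain a
rational coefficient $\gamma_X$ for each visible site $X$. For such a site,
\begin{equation}\label{euler}
X\,\partial_X\Bigl(\sum c_\gamma\mu_\gamma\Bigr)
=\sum\gamma_X\,c_\gamma\mu_\gamma\qquad\text{on }E .
\end{equation}
Indeed, the right sides, divided by $X$, define derivations $E\to\HH$.
Together with the $\partial_X$ for the other sites they have the properties
of Lemma~\ref{der}, because the supports are thin.

Let $\gamma^{(b)}=\sum\gamma_Xv(X)$, the sum being over the visible sites
of level $b$. If $b$ is the level of a visible site, consider the ring of
all $f\in E_{\leq b}$ whose exponents satisfy $\gamma^{(b)}\geq0$. Keeping
the terms with $\gamma^{(b)}=0$ defines a homomorphism from this ring to
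$\HH$. By (\ref{euler}) it is the identity on $E_{<b}$. It annihilates
every Laurent monomial of positive value in the sites of level $b$. Choose
a valuation ring of $E_{\leq b}$ that dominates the localization of the
ring at the kernel. Its residue field is $E_{<b}$, and its place $\pi_b$
extends the homomorphism, since $f-\pi_b(f)$ lies in the kernel. At the
level of a site that is not visible, take any place that is the identity on
$E_{<b}$ and sends the site to $0$. Making these choices once in each
orbit, we obtain a system of places. Consider the following condition.

\begin{itemize}
\item[(P)] For every $\gamma\in\Sigma$, the largest $b$ with
$\gamma^{(b)}\neq0$ satisfies $\gamma^{(b)}>0$ and $b\geq b_0-1$.
\end{itemize}

Suppose that (P) holds and that $f\in W$. Suppose also that the computation
of $f^{[b_0-1]}$ uses only levels of visible sites. Then each $\pi_b$ in
this computation simply deletes the remaining terms with
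$\gamma^{(b)}\neq0$. Hence $f^{[b_0-1]}=0$, and $v'(f)>0$ for the valuation
of Lemma~\ref{compose}. Property (i) holds for every valuation given by
that lemma. It remains to obtain (P) and (iii) at the same time.

\medskip

\emph{Step 3. The rational case.} Condition (P) holds, because the sign of
an element of $\cQ$ is the sign of its highest coefficient. Choose a thin
set $S$ with $W\subset E^S$. Take $c$ so negative that all sites $gz$ in
$S$ have level less than $b_0-1$. Then $v'$ is positive on $W$. If
$\lambda(g)<c$, then
$p\,v'(t)-q\,v'(u)=v'(z)>g\,v'(t)$. So (iii) holds with $\rho=(p-g)/q$.

\medskip

\emph{Step 4. The irrational case: the choice of $r$.} Let $S_r$ be the
thin set of sites $X$ such that $\gamma_X\neq0$ for some
$\gamma\in\Sigma$, and put $c_0=\|\zeta\|$. We claim that $r$ can be chosen
so that one of the following holds.

\begin{itemize}
\item[(A)] For $c=c_0$, the sites of $S_r$ of level at least $b_0$ have
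distinct levels.

\item[(B)] $c_0=\lambda(h)$ for some $h\in G$,
$\|\zeta-qh\alpha\|=c_0$ for all $q\in\mathbb{Q}$, and the number
$\theta=\sup\{q\in\mathbb{Q}\mid qh\alpha<\zeta\}$ is $0$, $\infty$ or
irrational.
\end{itemize}

Start with $r_0=0$. As long as it is possible, choose
$r_{j+1}=r_j+q_{j+1}g_{j+1}$, with $q_{j+1}\in\mathbb{Q}$ and
$g_{j+1}\in G$, so that $\|\beta-r_{j+1}\alpha\|<\|\beta-r_j\alpha\|$.
Necessarily $\lambda(g_{j+1})=\|\beta-r_j\alpha\|$.

Suppose that the process stops at $r$. If $c_0\notin\lambda(G)$, then (A)
holds. Otherwise (B) holds, unless $\theta$ is a positive rational number.
In that event, replacing $r$ by $r\pm\theta h$, with the sign of
$\beta-r\alpha$, gives (B) with $\theta=0$.

Suppose that the process does not stop. Put $g_0=1$, and let $H\subset G$
be a thin set that supports the coordinates of $\Sigma$ in the basis
$(\alpha,\beta)$. For $r=r_j$ we have $c_0=\lambda(g_{j+1})$. The set $S_r$
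consists of sites $gz$ and $g'g_it$ with $g,g'\in H$ and $0\leq i\leq j$.
Two such sites have the same level only if $gg_{j+1}=g'g_i$. If this level
is at least $b_0$, then $g$ and $g'$ belong to a finite set independent of
$j$. So $g_{j+1}g_i^{-1}$ belongs to a fixed finite set $D$.

If $\lambda(g_j)\to-\infty$, then for large $j$ no site $gz\in S_r$ has
level at least $b_0$. Otherwise the strictly decreasing sequence
$\lambda(g_1),\lambda(g_2),\dots$ converges. Then there is $i_0\geq1$ such
that, for $i_0\leq i\leq j$, the level of $g_{j+1}g_i^{-1}$ is nonzero and
too close to $0$ for this element to lie in $D$. For each $i<i_0$ we also
have $g_{j+1}\notin g_iD$ when $j$ is large. In either event (A) holds for
large $j$. This proves the claim.

\medskip

\emph{Step 5. The irrational case: the deformation.} We have
$\beta=r\alpha\pm\zeta$. Since $v'$ is trivial on $k$, we also have
$v'(u)=r\,v'(t)\pm v'(z)$, with the same sign. Thus (iii) holds with
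$\rho=r\pm s$ if we find $s\in\cQ$ such that
\begin{equation}\label{goal}
\begin{aligned}
s\alpha<\zeta,\quad v'(z)<s\,v'(t)&\qquad\text{for the sign }+,\\
s\alpha>\zeta,\quad v'(z)>s\,v'(t)&\qquad\text{for the sign }-.
\end{aligned}
\end{equation}

First take $c=c_0$. Let $\gamma\in\Sigma$, and let $b$ be the largest level
with $\gamma^{(b)}\neq0$. Then $b\geq\|\gamma\|\geq b_0$. Both (A) and (B)
imply that $\|\gamma^{(b)}\|=b>\|\gamma-\gamma^{(b)}\|$. Hence
$\gamma^{(b)}>0$, and (P) holds for $c=c_0$.

In case (A), a small change of $c$ does not change the highest site of any
$\gamma\in\Sigma$, because $S_r$ is thin. So (P) persists. Take $c$
slightly below $c_0$ for the sign $+$, and slightly above $c_0$ for the
sign $-$. Then (\ref{goal}) holds for any $s\in G$ whose level is strictly
between $c$ and $c_0$.

The same choices work in case (B) if the sign is $+$ and $\theta=0$.
Indeed, when $\gamma^{(b)}$ involves two sites, its sign is that of the
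coefficient of the translate of $t$, and lowering $c$ makes this site the
higher one. Symmetrically, they work if the sign is $-$ and
$\theta=\infty$.

In the remaining instances of (B) we keep $c=c_0$ and change the places.
There is now one orbit of levels of sites, so the system is determined by
$\pi=\pi_{c_0}$. Put $\kappa=E_{<c_0}$. The equalities $f^{[b_0-1]}=0$ for
$f\in W$ depend only on the values of $\pi$ at finitely many elements
$f_1,\dots,f_e\in E_{\leq c_0}$, and these values are finite. Let $V$ be
the locus over $\kappa$ of the point
\[
(ht,\ z,\ f_1-\pi(f_1),\ \dots,\ f_e-\pi(f_e)).
\]
It is an irreducible variety of dimension $2$.

In an algebraically closed, nontrivially valued extension of the trivially
valued field $\kappa$, consider the points of $V$ whose first two
coordinates are nonzero and whose other coordinates have positive values.
By quantifier elimination for algebraically closed valued fields
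\citep{HHM08}, the set of pairs of values of their first two coordinates is
defined by a Boolean combination of homogeneous linear inequalities with
rational coefficients, the same in all such fields. For the valuation of
$\pi$, this set contains a positive $\mathbb{Q}$-independent pair that is
ordered like $(h\alpha,\zeta)$. Hence, in a field with value group
$\mathbb{R}$, it contains $(1,\theta')$ for every positive irrational
$\theta'$ sufficiently close to $\theta$ in $[0,\infty]$.

The first two coordinates of a corresponding point are algebraically
independent over $\kappa$, so the point is generic in $V$. Pull its
valuation back to $\kappa(V)$ and extend it to $E_{\leq c_0}$. We obtain a
new place that agrees with $\pi$ at $f_1,\dots,f_e$. The valuation $v'$
defined by its translates is therefore positive on $W$. Choose
$\theta'<\theta$ for the sign $+$, and $\theta'>\theta$ for the sign $-$.
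Then (\ref{goal}) holds with $s=qh$, where $q$ is a rational number
strictly between $\theta$ and $\theta'$.
\end{proof}

\section{Dimension polynomials of components. The main theorem}

Let $d\geq1$ be arbitrary again. We first construct solutions that are
infinitely close to a given one.

\begin{theorem}\label{small}
Let $K$ be a closed $G$-field, and let $A_1,\dots,A_m$ be $G$-polynomials
over $K$ in $n>m$ unknowns that vanish at the origin. Then there are a
closed valued $G$-field $L\supseteq K$, with valuation trivial on $K$, and
a common zero $x\in\fm^n$ of the $A_i$ such that
$\Gtr_KK\langle x\rangle\geq n-m$.
\end{theorem}

\begin{proof}
We start by finding a \emph{nonzero} common zero $x\in\fm^n$. For this we
may assume that $d\geq2$: if $d=1$, let a second translation act trivially
on $K$, and forget it afterwards. If $n=1$, then $m=0$ and
Lemma~\ref{gauss} suffices. So let $n\geq2$.

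By Lemma~\ref{gauss}, the field $L_0=K\langle y_1,\dots,y_n\rangle$ embeds
in a closed valued $G$-field in such a way that $(y_1,\dots,y_n)$ is
Gaussian over the trivially valued field $K$ and all $y_j$ have the same
value $\alpha_0>0$. The residue field of $L_0$ is generated by the residues
of the $y_j/y_1$, and it has $G$-transcendence degree $n-1$.

Adjoin some of the $y_j$ to $K\langle A_1,\dots,A_m\rangle$ to obtain a
$G$-subfield $B$ of $G$-transcendence degree $n-1$. Independent residues
have independent lifts, and $\Gtr_BL_0=1$. So the residue field of $B$ has
$G$-transcendence degree at least $n-2$. Choose a tuple $w$ of $n-2$ units
of $B$ with $G$-algebraically independent residues. Choose also a nonzero
$t\in B$ of positive value $p\alpha_0$, where $p\in\mathbb{Z}[G]$. Then $B$
is $G$-algebraic over $K\langle w,t\rangle$.

The residue field of $L_0$ is $G$-algebraic over the $G$-field generated
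over $K$ by the residues of the $y_j^p/t$. Hence, for some $u=y_j$, the
residue of $u^p/t$ is $G$-transcendental over $K\langle w\rangle$. Two
monomials in the translates of $t$ and $u$ that have the same value differ
by a factor $(u^p/t)^\nu$. Therefore $(t,u)$ is Gaussian over
$K\langle w\rangle$.

By a \emph{configuration} we mean a $G$-embedding of $L_0$ in a closed
valued $G$-field such that the valuation is trivial on $K\langle w\rangle$,
the values of $t$ and of all $y_j$ are positive, and $(t,u)$ is Gaussian
over $K\langle w\rangle$. We have just constructed one, so the set
\[
C=\{\rho\in\cQ\mid v(u)\leq\rho\,v(t)\text{ in some configuration}\}
\]
is nonempty. An ultraproduct of configurations is a configuration. Hence
there is one, in a field $(L,v)$, such that
\begin{equation}\label{extreme}
v(u)\leq\rho\,v(t)\qquad\text{for all }\rho\in C.
\end{equation}
Replace $L$ by the algebraic closure of $L_0$ in it. By (V) we then have
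$\Gamma\subseteq\cQ v(t)+\cQ v(u)$. Let $\Delta$ be the $G$-stable convex
subgroup of all $\gamma$ such that $|\gamma|<g\,v(t)$ for every $g\in G$,
and let $v_\Delta$ be the valuation with values in $\Gamma/\Delta$. Each
$A_i(y)$ lies in $\fm$ and is $G$-algebraic over $K\langle w,t\rangle$. By
(V), it is zero or its value is a positive element of $\cQ v(t)$. Thus
$v_\Delta(A_i(y))>0$.

Suppose that $v_\Delta(y_j)>0$ for all $j$. Then $v_\Delta$ also defines a
configuration satisfying (\ref{extreme}), and $(L,v_\Delta)$ is
$G$-archimedean. Write $t(Y)$, $u(Y)$, $w_i(Y)$ for the rational
expressions of $t$, $u$, $w_i$ in the unknowns. Apply
Proposition~\ref{deform} with $K_1=K\langle w\rangle$ and $x=y$ to the
functions
\[
Y_j,\qquad t(Y)/t-1,\qquad u(Y)/u-1,\qquad w_i(Y)-w_i .
\]
For the resulting point $x'$, the $w_i(x')$ have $G$-algebraically
independent residues. The values of $t(x')$ and $u(x')$ are $v'(t)$ and
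$v'(u)$, which are $\cQ$-independent. So these $n$ elements, and hence the
coordinates of $x'$, are $G$-algebraically independent over $K$, and
$y\mapsto x'$ is a configuration. By part (iii) of the proposition, some
$\rho\in C$ satisfies $\rho\,v_\Delta(t)<v_\Delta(u)$. This contradicts
(\ref{extreme}).

Therefore the image $x$ of $y$ in the residue field of $v_\Delta$ is
nonzero. This residue field is a closed valued $G$-field with value group
$\Delta$. The coordinates of $x$ lie in its maximal ideal, and $A_i(x)=0$
for all $i$.

To obtain the dimension, put $e=n-m-1$. Take a closed $G$-field
$K^*\supseteq K$ containing $en$ elements $c_{ij}$ that are
$G$-algebraically independent over $K$. Add the $e$ equations
$\sum_jc_{ij}y_j=0$ to the system, and let $x\in\fm^n$ be a nonzero
solution over $K^*$, as constructed above. By (V), a nonzero coordinate of
$x$ is $G$-transcendental over $K^*$. Hence
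$\Gtr_KK\langle c,x\rangle\geq en+1$. The added equations give
$\Gtr_{K\langle x\rangle}K\langle c,x\rangle\leq e(n-1)$. It follows that
$\Gtr_KK\langle x\rangle\geq e+1=n-m$.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{main}
Let $K$ be a difference field of characteristic zero with $d\geq1$
translations, let $A_1,\dots,A_m\in K\{y_1,\dots,y_n\}$, and let $\eta$ be
a geometric solution of the system $A_1=\dots=A_m=0$.

{\em (i)} The solution $\eta$ lies on a component of dimension at least
$n-m$.

{\em (ii)} Suppose that $\eta$ lies on no component of dimension greater
than $n-m$. Then the polynomials $\tau A_i$ $(\tau\in T,\ 1\leq i\leq m)$
are algebraically independent over $K$, and for every finite set $U$ of
terms
\begin{equation}\label{count}
\trdeg_KK(U(\eta))\leq\Card U-\Card\{(\tau,i)\mid\tau A_i\in K[U]\}.
\end{equation}
\end{theorem}

\begin{proof}
Let $K'$ be a closed $G$-field containing $K$ and $\eta$. Suppose that
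$\xi=\eta+x$ is a solution, where $x\in\fm^n$ in a valued $G$-field whose
valuation is trivial on $K'$. Passing to residues, we see that every
difference polynomial over $K$ that vanishes at $\xi$ vanishes at $\eta$.
So $\eta$ lies on every component on which $\xi$ lies. Part (i) is trivial
for $m\geq n$. For $m<n$ it follows by applying Theorem~\ref{small} to the
polynomials $A_i(\eta+Y)$ over $K'$.

Under the hypothesis of (ii) we have $m\leq n$. Take a closed $G$-field
$K^*\supseteq K'$ containing elements $c_1,\dots,c_m$ that are
$G$-algebraically independent over $K'$. Apply Theorem~\ref{small} over
$K^*$ to the $m$ equations
\[
A_i(\eta+Y)=c_iZ
\]
in $n+1$ unknowns. We obtain a solution $(x,z)\in\fm^{n+1}$ of
$G$-transcendence degree at least $n-m+1$. Put $\xi=\eta+x$. If $z=0$, then
$\xi$ is a solution of the original system, and $\eta$ lies on a component
of dimension greater than $n-m$. Hence $z\neq0$.

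Let $K_c=K(gc_i\mid g\in G,\ 1\leq i\leq m)$ and
$K_{c,z}=K_c(gz\mid g\in G)$. The values of the $gz$ are
$\mathbb{Q}$-independent. So these elements are algebraically independent
over $K_c$, and the residue field of $K_{c,z}$ is $K_c$. In particular, the
elements $\tau A_i(\xi)=\tau(c_iz)$ of $K_{c,z}$ are algebraically
independent over $K$. This proves the first assertion. Since $U(\eta)$ is
the residue of $U(\xi)$, we have
\[
\trdeg_KK(U(\eta))=\trdeg_{K_c}K_c(U(\eta))
\leq\trdeg_{K_{c,z}}K_{c,z}(U(\xi)).
\]
The elements $\tau A_i(\xi)$ with $\tau A_i\in K[U]$ are algebraically
independent over $K$ and lie in both $K(U(\xi))$ and $K_{c,z}$. Therefore
the last transcendence degree is at most the right side of (\ref{count}).
\end{proof}

The generic zero of a component lies on no other component. Thus every
component with a geometric generic zero has dimension at least $n-m$, and
(\ref{count}) applies to this zero when the dimension equals $n-m$.

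\begin{corollary}[Jacobi's bound]\label{jacobi}
Let $m=n$, and let $\eta$ be a geometric solution that lies only on
components of dimension zero. For example, $\eta$ may be a geometric
generic zero of such a component. Then the number $J$ in {\em (\ref{jac})}
is finite, and $a_{d-1}(\eta)\leq J$.
\end{corollary}

\begin{proof}
If $J=-\infty$, then by Hall's theorem some $s$ of the $A_i$ involve fewer
than $s$ unknowns. This contradicts the independence in
Theorem~\ref{main}(ii). So $J$ is finite. By Egerv\'ary's theorem (see
\citep{Ol21} or \citep[Lemma~3.1]{Li26}), there are integers $p_i$ and
$q_j$ such that $p_i+e_{ij}\leq q_j$ and $\sum q_j-\sum p_i=J$. Adding one
constant to all of them, we may assume that they are nonnegative.

Let $U$ consist of the terms $\tau y_j$ with $\ord\tau\leq r+q_j$. Then
$\tau A_i\in K[U]$ whenever $\ord\tau\leq r+p_i$. By (\ref{count}), for
large $r$ we have
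\[
\phi_\eta(r)\leq\sum_{j=1}^n\binom{r+q_j+d}{d}-\sum_{i=1}^n\binom{r+p_i+d}{d}
=J\,\frac{r^{d-1}}{(d-1)!}+O(r^{d-2}).\qedhere
\]
\end{proof}

\begin{corollary}\label{iff}
The following conditions on a difference field $K$ of characteristic zero
are equivalent.

{\em (i)} $K$ has an algebraically closed difference overfield.

{\em (ii)} For every system of $m$ equations in $n$ unknowns over $K$, each
solution in $K^n$ lies on a component of dimension at least $n-m$.

{\em (iii)} Every system over $K$ that has fewer equations than unknowns
and vanishes at the origin has a nonzero solution in a difference overfield
of $K$.
\end{corollary}

\begin{proof}
Theorem~\ref{main} shows that (i) implies (ii), and (ii) clearly implies
(iii). Assume (iii). Applying it to the homogenization of a nonconstant
polynomial in $K[Y]$, we see that this polynomial has a root in a
difference overfield. By the primitive element theorem, every finite Galois
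extension of $K$ embeds in a difference overfield. So all polynomials over
$K$ split in a suitable ultraproduct of such overfields. The elements of
the ultraproduct that are algebraic over $K$ form the required field.
\end{proof}

\noindent{\bf Remark.} Condition (i) is the one found by \citet{Be71} for a
single equation and two translations. It holds when the translations act
trivially on $K$. It also holds for $\mathbb{C}(z_1,\dots,z_d)$ with the
shifts $\sigma_iz_j=z_j+\delta_{ij}$, which extend by the binomial formula
to the field of iterated Puiseux series in $z_1^{-1},\dots,z_d^{-1}$.

\medskip

The next example shows that the word ``geometric'' cannot be omitted from
Theorem~\ref{main} or Corollary~\ref{jacobi}. It uses an obstruction of the
kind discovered by Bentsen.

\begin{example}\label{ex}
{\em Let $d=2$, and let $K=\mathbb{C}$ with the identity translations. The
equations
\begin{equation}\label{s}
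\sigma_1s+s=0,\qquad s\,\sigma_2s-1=0
\end{equation}
have a solution in the field $\mathbb{C}(s)$. No solution has a square root
$a$ in a difference overfield of $K$. Indeed, we would have
$\sigma_1a=\pm ia$ and $\sigma_2a=\pm1/a$, and therefore
$\sigma_1\sigma_2a=-\sigma_2\sigma_1a$.

Add to (\ref{s}) the equations $y_1^2=sy_2^2$ and $y_3^2=sy_4^2$. All $y_j$
vanish at every solution. So this system of four equations in five unknowns
has a single component, and its dimension is zero.

Now let $N\geq2$, and consider the system
\[
s\,\sigma_2s-1=0,\qquad x(\sigma_1s+s)=0,\qquad y_1^2-sy_2^2=0,\qquad
\sigma_1^Nx-x+y_1=0 .
\]
The only finite sum in (\ref{jac}) matches the four equations with $s$,
$x$, $y_2$ and $y_1$, respectively. Hence $J=1$. The solutions with
$x\neq0$ are given by (\ref{s}), $y_1=y_2=0$ and $\sigma_1^Nx=x$. They
define a component whose generic zero has algebraically independent
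coordinates $s$ and $\sigma_1^i\sigma_2^jx$ ($0\leq i<N$, $j\geq0$). For
this component $a_2=0$ and $a_1=N>J$.}
\end{example}

We close by returning to the strength of a system, as it is discussed in
\citep{Le19}. The left side of (\ref{count}) is the number of independent
values of the solution at a finite set of nodes. The right side is the
number of unknown values at these nodes minus the number of translated
equations that involve only these values. Theorem~\ref{main} shows that
this elementary count bounds the measure of strength of every component
that has the expected dimension and a geometric generic zero. The bound
holds for sets of nodes of any shape, however singular the system is along
the component. Our proof does not cover positive characteristic, or systems
that contain derivations as well as translations.

\begin{thebibliography}{99}

\bibitem[Azgin(2010)]{Az10}
Azgin, S., 2010. Valued fields with contractive automorphism and Kaplansky
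fields. J. Algebra 324, 2757--2785.

\bibitem[Bentsen(1971)]{Be71}
Bentsen, I., 1971. The existence of solutions of abstract partial
difference polynomials. Trans. Amer. Math. Soc. 158, 373--397.

\bibitem[Cohn(1983)]{Co83}
Cohn, R.~M., 1983. Order and dimension. Proc. Amer. Math. Soc. 87, 1--6.

\bibitem[Dor and Hrushovski(2022)]{DH22}
Dor, Y., Hrushovski, E., 2022. Specialization of difference equations and
high Frobenius powers. arXiv:2212.05366.

\bibitem[van den Dries(2014)]{vdD14}
van den Dries, L., 2014. Truncation in Hahn fields. In: Valuation Theory in
Interaction. European Mathematical Society, Z\"urich.

\bibitem[Engler and Prestel(2005)]{EP05}
Engler, A.~J., Prestel, A., 2005. Valued Fields. Springer, Berlin.

\bibitem[Fornasiero(2006)]{Fo06}
Fornasiero, A., 2006. Embedding Henselian fields into power series.
J. Algebra 304, 112--156.

\bibitem[Haskell et~al.(2008)]{HHM08}
Haskell, D., Hrushovski, E., Macpherson, D., 2008. Stable Domination and
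Independence in Algebraically Closed Valued Fields. Cambridge University
Press.

\bibitem[Hrushovski(2004)]{Hr04}
Hrushovski, E., 2004. The elementary theory of the Frobenius automorphisms.
arXiv:math/0406514.

\bibitem[Kaplansky(1942)]{Ka42}
Kaplansky, I., 1942. Maximal fields with valuations. Duke Math. J. 9,
303--321.

\bibitem[Kolchin(1968)]{Ko68}
Kolchin, E.~R., 1968. Some problems in differential algebra. In: Proc.
Internat. Congress of Mathematicians (Moscow, 1966). Mir, Moscow,
pp.~269--276.

\bibitem[Lando(1972)]{La72}
Lando, B.~A., 1972. Jacobi's bound for first order difference equations.
Proc. Amer. Math. Soc. 32, 8--12.

\bibitem[Levin(1978)]{Le78}
Levin, A., 1978. Characteristic polynomials of filtered difference modules
and of difference field extensions. Russian Math. Surveys 33, 165--166.

\bibitem[Levin(2008)]{Le08}
Levin, A., 2008. Difference Algebra. Springer, New York.

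\bibitem[Levin(2019)]{Le19}
Levin, A., 2019. Bivariate Kolchin-type dimension polynomials of
non-reflexive prime difference-differential ideals. The case of one
translation. arXiv:1909.08957.

\bibitem[Li(2026)]{Li26}
Li, W., 2026. From Janet's conjecture to the differential dimension
conjecture and Jacobi's bounds. arXiv:2612.33865.

\bibitem[Mourgues and Ressayre(1993)]{MR93}
Mourgues, M.-H., Ressayre, J.-P., 1993. Every real closed field has an
integer part. J. Symbolic Logic 58, 641--647.

\bibitem[Ollivier(2021)]{Ol21}
Ollivier, F., 2021. Jacobi's bound. Jacobi's results translated in
K\H{o}nig's, Egerv\'ary's and Ritt's mathematical languages.
arXiv:2109.03620.

\bibitem[Wang(2016)]{Wa16}
Wang, J., 2016. Difference index of quasi-regular difference algebraic
systems. arXiv:1607.04076.

\end{thebibliography}

\end{document}
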